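# Blocking a fire: the sharp speed for simple barriers, and a new bound for arbitrary ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Zizza proved, with computer assistance, that a locally convex spiral built at speed at most σ̄ = 2.6144… cannot confine a fire spreading at unit speed. We prove the same sharp bound for simple curves, with no convexity, monotonicity or rotation hypothesis, by an argument that can be checked by hand. We also prove that no barrier of any shape confines the fire at speed at most 1 + π/4 = 1.7853…. The previous general bound was 1.6262….

## 1. Introduction

A fire spreads at unit speed from a nonempty bounded open set $R_0\subset\mathbb R^2$. A *strategy of speed* $\sigma$ is an increasing family of rectifiable sets $Z_t$ with $\mathcal H^1(Z_t)\le\sigma t$. A *fire path* is a 1-Lipschitz path with $x(0)\in R_0$ and $x(t)\notin Z_t$ for all $t$. The strategy *blocks* the fire if all fire paths stay in one bounded set.

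### Previous results

**Arbitrary barriers.** Bressan [1] showed that the fire can be blocked if $\sigma>2$ and cannot be blocked if $\sigma\le1$. He conjectured that the threshold is 2. Schmidt [6] raised the lower bound to $3/2$, and Bressan and Talamini [4] raised it to $1.6262\ldots$.

**A single curve.** Let $\alpha=1.1783\ldots$ and $c=0.27995\ldots$ solve
$$\cos\alpha-c\sin\alpha=e^{-c(2\pi+\alpha)}=\frac{\sin\alpha}{2\pi+\alpha},\tag{1}$$
and put $\bar\sigma=1/\cos\alpha=2.6144\ldots$.

For $\sigma>\bar\sigma$ a single firefighter can block the fire with a spiral. This is due to Bressan, Burago, Friend and Jou [3] and to Klein, Langetepe and Levcopoulos [5]. For spiralling curves that need not be convex, [5] gives the lower bound $(1+\sqrt5)/2$.

Bianchini and Zizza [2] proved the sharp lower bound $\bar\sigma$ for simple curves that start at $(1,0)$, stay outside the open unit disc, and satisfy three further hypotheses:

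- the curve is locally convex;
- it rotates in one direction about the origin;
- the arrival time of the fire is monotone along it.

Their proof relies on numerical sign checks for functions of several variables.

### New results

As in [2], the first theorem lets the fire start from the single point 0, which only helps the firefighter. For a curve $Z$, let $u(x)$ be the infimum of the lengths of paths from 0 to $x$ that meet $Z$ at most at their last point.

**Theorem A.** *Let $\zeta:[0,S]\to\mathbb R^2$ be parametrized by arc length and injective on $[0,S)$. Suppose that $\zeta(0)=(1,0)$ and that $Z=\zeta([0,S])$ misses $[0,1)\times\{0\}$. If*
$$s\le\bar\sigma\,u(\zeta(s))\qquad\text{for all }s\in[0,S],\tag{2}$$
*then 0 lies in the unbounded component of $\mathbb R^2\setminus Z$.*

Condition (2) says that a firefighter tracing $\zeta$ at speed $\bar\sigma$ is never late. If $u\circ\zeta$ is nondecreasing, (2) follows from the admissibility condition $\mathcal H^1(Z\cap\{u\le t\})\le\sigma t$ of [2], for any $\sigma\le\bar\sigma$. So Theorem A contains the main theorem of [2] and removes all three hypotheses listed above. The constant is sharp by [3, 5].

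**Theorem B.** *No strategy of speed $\sigma\le1+\pi/4$ blocks the fire.*

Bressan's conjecture remains open for $1+\pi/4<\sigma\le2$. Theorem A does not cover curves that cross themselves.

Theorem A is proved with two Lyapunov functions, one for each sense of rotation. The taut strings we use go back to [5], and the exponent $c$ comes from the delay equation studied in [2, 5]. Theorem B combines the isoperimetric estimate of [4] with the count, used in [6], of the wall sides along which the fire creeps.

We identify $\mathbb R^2$ with $\mathbb C$ and write $e_\theta=e^{i\theta}$. A dot denotes the scalar product.

## 2. A game with a polygon

### Positions

A *position* consists of:

- a closed polygonal disc $D$ with a marked vertex $P$, the *base*, such that all other vertices are convex;
- a point $y\in\partial D\setminus\{P\}$;
- a number $\ell\ge0$ and a time $t$.

In the application, $D$ contains the wall built so far, $y$ is the firefighter, and the fire reaches the outside of $D$ at $P$ by time $\ell$.

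The two arcs of $\partial D$ from $P$ to $y$ are the *strings*. The counterclockwise string $\gamma_+$ turns left, and its direction increases from $\psi_+$ to $\varphi_+$. The other string $\gamma_-$ turns right, and its direction decreases from $\psi_-$ to $\varphi_-$. We lift these angles to $\mathbb R$ so that $\psi_+-\psi_-$ is the angle at $P$ measured outside $D$. If $\iota$ is the interior angle at $y$, the turning formula for a polygon gives
$$\varphi_+-\varphi_-=2\pi+\iota\in[2\pi,3\pi].\tag{3}$$

Put $L_\pm=\ell+\operatorname{length}(\gamma_\pm)$. The position is *legal* if $t\le\min(L_+,L_-)$.

The *initial position* is degenerate: $D=[0,1]$, $P=0$, $y=1$, $\ell=0$, $t=-1/100$, with $\psi_-=\varphi_-=0$ and $\psi_+=\varphi_+=2\pi$.

### Moves

In a *move*, $t$ increases while $y$ travels along a segment at speed at most $\bar\sigma$. There are two kinds.

- In a *slide*, $y$ moves along an edge and $D$ is fixed.
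- In a *push*, $y$ moves outwards and stretches $\partial D$ like an elastic band pinned at $P$. The two edges at $y$ pivot outwards about their other endpoints. A vertex other than $P$ is dropped when its angle reaches $\pi$. If $y$ starts at a vertex that remains a convex corner, that vertex is kept.

During a push the two edges at $P$ may come to overlap in a segment $[P,P']$. We then close this slit, make $P'$ the base, and add $|P-P'|$ to $\ell$. This *change of base* preserves $L_\pm$. Immediately after it, one string is the segment $[P',y]$.

The boundary cannot touch itself in any other way. At a first such contact, the exterior would be cut into regions joined in a tree pattern. Some bounded region would then have only one contact on its boundary. Its only possible convex corners are that contact and $P$, whereas every polygon has at least three.

A *play* is a finite sequence of moves from the initial position through legal positions. The lifts of the angles are carried along continuously. A play ends in *capture* if $y$ reaches the base, or coincides with the new base at a change of base.

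### The lead

For $\theta\in\mathbb R$, let $E(\theta)$ be the point from which the tangent ray of direction $\theta$ leaves the strings:

- $E(\theta)=P$ for $\theta\in[\psi_-,\psi_+]$;
- for the other $\theta\in(\varphi_-,\varphi_+)$, $E(\theta)$ is the vertex at which the direction of a string passes $\theta$;
- $E(\theta)=y$ for the remaining $\theta$.

Let $\tau(\theta)$ be $\ell$ plus the length of the string from $P$ to $E(\theta)$. Here we use $\gamma_+$ for $\theta>\psi_+$ and $\gamma_-$ for $\theta<\psi_-$. The step function $\tau$ is first nonincreasing and then nondecreasing. Define
$$\lambda(\theta)=t-\tau(\theta)+(E(\theta)-y)\cdot e_\theta .$$
This is the lead, in direction $\theta$, of the fire on that ray over the firefighter.

**Lemma 1.**

(a) *The function $\lambda$ is $C^1$, with $\lambda'=(E-y)\cdot ie_\theta$ and $\lambda''+\lambda=t-\tau$. It equals $t-L_-$ on $(-\infty,\varphi_-]$ and $t-L_+$ on $[\varphi_+,\infty)$.*

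(b) *There is $\theta_p\in(\varphi_-,\varphi_+)$ such that $\lambda'>0$ on $(\varphi_-,\theta_p)$ and $\lambda'<0$ on $(\theta_p,\varphi_+)$.*

(c) *Along a play, $\lambda$ is Lipschitz in $t$, uniformly in $\theta$. Almost everywhere, $\partial_t\lambda(\theta)=1-\dot y\cdot e_{\hat\theta}$, where $\hat\theta$ is the point of $[\varphi_-,\varphi_+]$ nearest to $\theta$.*

*Proof.* (a) At each jump, the increment of $E$ is $e_\theta$ times the increment of $\tau$. The formulas follow by differentiation.

(b) On $(\varphi_-,\varphi_+)$ we have $\lambda'=|y-E|\sin\chi$, where $\chi=\theta-\arg(y-E)$. As $\theta$ increases, $E$ goes once counterclockwise round $\partial D$ from $y$ to $y$, so $\arg(y-E)$ increases by $\iota$. By (3), $\chi$ goes from 0 to $2\pi$.

Between jumps, $\chi$ increases at unit rate. At a jump, $E$ moves parallel to $e_\theta$ along an edge not containing $y$, so $\chi$ neither reaches nor leaves a multiple of $\pi$. Hence $\chi$ passes multiples of $\pi$ only upwards. It therefore stays in $(0,2\pi)$ and passes $\pi$ exactly once.

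(c) For $\theta\in(\varphi_-,\varphi_+)$, the quantities $E$ and $\tau$ do not depend on $t$. On the two tails, use $\dot L_\pm=\dot y\cdot e_{\varphi_\pm}$. Dropping a vertex or changing the base does not alter $\lambda$. ∎

## 3. Capture is impossible

Consider a legal position in which $\lambda$ takes a positive value. By Lemma 1, $\{\lambda>0\}$ is an interval $(\theta_0,\theta_1)\subset(\varphi_-,\varphi_+)$. Define
$$I_+=\int_{\theta_0}^\infty\lambda\, e^{-c\theta}d\theta,\qquad I_-=\int_{-\infty}^{\theta_1}\lambda\, e^{c\theta}d\theta .$$
Note that $I_+=\max_{\theta'\le\theta_1}\int_{\theta'}^\infty\lambda e^{-c\theta}d\theta$. A reflection of the plane exchanges $I_+$ and $I_-$.

**Lemma 2.** *At almost every time of a play at which $\varphi_+-\theta_0\ge3.5$, we have $\dot I_+\ge0$.*

*Proof.* By the maximum formula, $I_+$ is locally Lipschitz, and we may differentiate with $\theta_0$ frozen. Put $x=\varphi_+-\theta_0\in[3.5,3\pi]$. Lemma 1(c) gives
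$$ce^{c\theta_0}\dot I_+=1-\dot y\cdot(e_{\theta_0}V),\qquad V=c\int_0^\infty e^{i\min(\theta,x)-c\theta}d\theta=\frac{c-ie^{(i-c)x}}{c-i}.$$
It suffices to show that $|V|\le\cos\alpha$, that is,
$$G(x):=c^2+e^{-2cx}+2ce^{-cx}\sin x\le(1+c^2)\cos^2\alpha .$$
By (1), equality holds at $x=2\pi+\alpha$.

We have $G'=2ce^{-2cx}g$, where
$$g=e^{cx}(\cos x-c\sin x)-1,\qquad g'=-(1+c^2)e^{cx}\sin x .$$
Thus $g$ increases on $(\pi,2\pi)$ and decreases on $(2\pi,3\pi)$. By (1), it vanishes at $2\pi+\alpha$. So the maximum of $G$ on $[3.5,3\pi]$ is attained at $3.5$ or at $2\pi+\alpha$. Finally,
$$G(3.5)<0.146<0.157<(1+c^2)\cos^2\alpha. \qquad ∎$$

The next lemma shows that the hypothesis of Lemma 2 holds whenever it is needed. This is what allows the curve to change its sense of rotation.

**Lemma 3.** *If $I_+=0\le I_-$, then $\varphi_+-\theta_0>3.5$.*

*Proof.* Rotate so that $\theta_p=0$, and let $M=\lambda(0)>0$. On $(-\pi,\pi)\setminus\{0\}$ put
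$$a(\theta)=-\lambda'(\theta)/\sin\theta\ge0 .$$

*Claim: $a$ is first nonincreasing and then nondecreasing.*

We have $a'\sin^2\theta=q$, where $q=\lambda'\cos\theta-\lambda''\sin\theta$. By Lemma 1(a), $q(0)=0$ and $dq=\sin\theta\,d\tau$. Also, the jump of $a$ at 0 equals the jump of $\tau$.

Choose $\theta_*\ne0$ in $(\psi_-,\psi_+)$, where $\tau$ is minimal. If $\theta_*<0$, then $q$ is nondecreasing on $(-\pi,\theta_*)$ and nonnegative on $[\theta_*,\pi)$, and the jump at 0 is nonnegative. This gives the claim. The case $\theta_*>0$ is symmetric.

*Step 1: $\varphi_+\ge\pi$.*

Suppose that $\varphi_+<\pi$. Then $a$ vanishes near $\pi$, so by the claim it is nonincreasing throughout. Integrating $\lambda'=-a\sin\theta$ from $\theta_1$ gives
$$\lambda(\theta)\ge a(\theta_1)\bigl(\cos\min(\theta,\pi)-\cos\theta_1\bigr)\qquad(\theta\ge0).$$
Now
$$c\int_0^\infty\cos\min(\theta,\pi)\,e^{-c\theta}d\theta=1-\frac{1+e^{-c\pi}}{1+c^2}>-0.32>\cos2 .$$
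If $\theta_1\ge2$, it follows that $\int_0^\infty\lambda e^{-c\theta}d\theta\ge0$, and hence $I_+>0$. Therefore $\theta_1<2$.

Consider the odd function $\Delta(\theta)=\lambda(\theta)-\lambda(-\theta)$. On $(0,\pi)$ its derivative is $(a(-\theta)-a(\theta))\sin\theta\ge0$. For $\theta\ge\pi$ its derivative is $\lambda'(-\theta)\ge0$. So $\Delta$ is nondecreasing. It is not identically zero, because $\varphi_-<-\pi$ by (3).

The maximum formula gives
$$I_+-I_-\ \ge\ \int_{-\theta_1}^\infty\Delta\, e^{-c\theta}d\theta=\int_{\theta_1}^\infty\Delta\, e^{-c\theta}d\theta-2\int_0^{\theta_1}\Delta\sinh(c\theta)\,d\theta .$$
If $\Delta(\theta_1)=0$, the right side is positive. Otherwise it is at least $\Delta(\theta_1)(2-e^{c\theta_1})/c$, which is positive because $e^{2c}<2$. Thus $I_+>I_-\ge0$, a contradiction.

*Step 2: $\theta_0<-0.36$.*

Suppose not. Since $M=\int_{\theta_0}^0a|\sin\theta|\,d\theta$, at some point of $(-0.36,0)$ we have
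$$a\ge M/(1-\cos0.36)>15M .$$
By the claim, $a>15M$ on all of $(-\pi,-0.36)$ or on all of $(0,\pi)$. Note that $\int_{0.36}^\pi\sin\theta\,e^{-c\theta}d\theta>1$, that $\theta_1\le3\pi$, and that $e^{3\pi c}<15$.

In the first case, integration by parts gives
$$cI_-=-\int_{-\infty}^{\theta_1}\lambda'e^{c\theta}d\theta\le Me^{3\pi c}-15M<0 .$$
In the second case,
$$cI_+=\int_{\theta_0}^\infty\lambda'e^{-c\theta}d\theta\le Me^{0.36c}-15M<0 .$$
Both contradict the hypothesis.

The two steps give $\varphi_+-\theta_0>\pi+0.36>3.5$. ∎

**Proposition 4.** *No play ends in capture. Moreover, immediately after a change of base,*
$$t+|y-P|/\bar\sigma>\ell.\tag{4}$$

*Proof.* Call a position *good* if $\lambda$ takes a positive value and $I_+,I_->0$.

Initially $\lambda=-\frac1{100}-\cos\theta$ on $[0,2\pi]$, so
$$cI_+\ge c\int_{\pi/2}^\infty\lambda\, e^{-c\theta}d\theta=e^{-c\pi/2}\left(\frac{c-e^{-3\pi c/2}}{1+c^2}-\frac1{100}\right)>0 .$$
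Here we used $0.2799<c<0.28$ and $e^{-3\pi c/2}<0.2675$. By symmetry $I_->0$, so the initial position is good.

Goodness is an open condition in time. Suppose that $t_*$ is the first time at which it fails or capture occurs. Passing to the limit from earlier times, at $t_*$ there are finite $\theta',\theta''$ with
$$\int_{\theta'}^\infty\lambda\, e^{-c\theta}d\theta\ge0,\qquad\int_{-\infty}^{\theta''}\lambda\, e^{c\theta}d\theta\ge0.\tag{5}$$

At a capture, $\lambda\le t-\ell\le0$, and on one tail $\lambda=t-\ell-\operatorname{length}(\partial D)<0$. This contradicts (5). If there is no capture and $\lambda\le0$, then both tails are negative by Lemma 1(b), which again contradicts (5).

So $\lambda$ takes a positive value at $t_*$, and $I_\pm$ are continuous there. By symmetry we may assume that $I_+(t_*)=0\le I_-(t_*)$. Lemma 3 gives $\varphi_+-\theta_0>3.5$ at $t_*$.

This inequality also holds just before $t_*$. Indeed, continuity of $\lambda$ gives $\limsup\theta_0(t)\le\theta_0(t_*)$. Since $[\varphi_+,\infty)$ is the largest right half-line on which $\lambda$ is constant, it also gives $\liminf\varphi_+(t)\ge\varphi_+(t_*)$.

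By Lemma 2, the positive function $I_+$ is nondecreasing just before $t_*$. It cannot vanish at $t_*$. Hence every position of a play is good, and there is no capture.

If (4) failed, we could extend the play by sliding $y$ along the edge $[P,y]$ to $P$ at speed $\bar\sigma$. This slide has $t\le\ell$ throughout, so it is legal, and it ends in capture. ∎

## 4. Proof of Theorem A

### Polygonal curves

Suppose first that $\zeta$ is polygonal. Put $W_s=[0,1]\cup\zeta([0,s])$ and $W=W_S$. Let $u_W(x)$ be the infimum of the lengths of paths from 0 to $x$ that meet $W$ at most at their endpoints. We prove the conclusion under the weaker hypothesis
$$t(s):=s/\bar\sigma-1/100\le u_W(\zeta(s))\qquad(0\le s\le S).\tag{6}$$

We construct a play that follows $\zeta$. Apart from the excursions described below, its position at time $t(s)$ will have two properties:

1. $y=\zeta(s)$, $W_s\subset D$, and every vertex of $D$ lies on $W_s$.
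2. $u_W(x)\le\ell+|x-P|$ for all $x\notin D$ close enough to $P$.

Both hold initially.

These properties imply legality. To see this, continue a path given by property 2 along either string, just outside $D$, up to $y$. The first point of $W$ that it meets is some $\zeta(s')$ with $s'\ge s$. Then (6) gives $t(s)\le L_\pm$.

When $\zeta$ leaves $D$ or runs along $\partial D$, we copy it by a push or a slide. Both properties persist as long as the base is unchanged. Two situations remain.

*Excursions into $D$.* Suppose that $\zeta$ enters the interior of $D$ at $y=\zeta(s)$ and first returns to $\partial D$ at $z=\zeta(s')$, with $s'<S$. This excursion is a crosscut of $D$. The set $W_s\setminus\{y\}$ is connected, misses the crosscut, and contains every vertex of $D$ other than $y$. So these vertices all lie on one side of the crosscut, and $y$ and $z$ lie on a common edge.

Replace the excursion by a uniform slide from $y$ to $z$. Properties 1 and 2 hold at its end. The slide is legal at both ends, and hence throughout, because $t$ and $L_\pm$ are affine along it. If $\zeta$ does not return to $\partial D$ before $S$, we stop the play.

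*Changes of base.* Suppose that at time $t(s)$ the pair $(P,\ell)$ changes to $(P',\ell')$. The play is legal up to this time, so (4) holds for the new base. We check property 2.

Take $x\notin D$ near $P'$, and take $s_1$ slightly smaller than $s$. At time $t(s_1)$ the slit is still open. Continue a path given by the old property 2 through the slit and on to $x$. The resulting path avoids $W_{s_1}$, and its length exceeds $\ell'+|x-P'|$ by an arbitrarily small amount at most. We must show that it avoids $W$.

Suppose that it first meets $W$ at $z=\zeta(s')$, after length $\ell_z$. Then $s'>s_1$, and
$$t(s')\le\ell_z,\qquad|z-P'|\le\ell'-\ell_z+o(1),$$
where $o(1)\to0$ as $s_1\to s$ and $x\to P'$. Since $|y-z|\le|s'-s|$, we obtain
$$t(s)+|y-P'|/\bar\sigma\le t(s')+|z-P'|/\bar\sigma+o(1)\le\ell'+o(1).$$
This contradicts (4). So property 2 persists.

At the end of the play, $Z\subset D$. By property 2 the fire reaches the complement of $D$, which is connected and unbounded. This proves the polygonal case.

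### Rectifiable curves

We use two classical facts about a rectifiable simple arc. First, some homeomorphism of the plane maps it onto a segment. Second, any subarc can be followed on either side, in the complement of the arc, by paths of arbitrarily nearly the same length. These follow from the Schoenflies theorem and from the F. and M. Riesz theorem on conformal maps of domains with rectifiable boundary [7, Chapters 2 and 6].

Suppose that $\zeta$ satisfies (2) and separates 0 from infinity. Then $\zeta(S)=\zeta(s_0)$ for some $s_0<S$, and the resulting loop winds round 0. Extend $\zeta$ by $\zeta(s)=1+s$ on $[-1,0]$.

Take inscribed polygons of mesh tending to 0, with $-1,0,s_0,S$ among the nodes. Follow each polygon, starting round its loop a second time if necessary. Replace each closed subloop by a pause as soon as it forms, and stop at the first subloop that winds round 0. By injectivity and compactness, the erased subloops have parameter length $o(1)$, and the process stops at parameter $S+o(1)$.

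This gives 1-Lipschitz polygonal curves $\zeta_n$ converging uniformly to $\zeta$. Apart from pauses, each $\zeta_n$ is simple until its last point. It encloses 0 and starts with a segment $[0,r_n]$, where $r_n\to1$.

*Claim.* For large $n$, every path $\gamma$ from 0 to $\zeta_n(s)$, with $s\ge0$, that meets $\zeta_n$ only at its endpoints has length at least $s/\bar\sigma-1/200$.

Given the claim, remove the pauses and rescale by $1/r_n$. For large $n$ the resulting curve satisfies (6), which contradicts the polygonal case.

To prove the claim, fix $\delta>0$. Divide the simple arc $A=\zeta([-1,S-\delta])$ into arcs $A_1,\dots,A_N$ of length at most $\delta$. We may arrange that $\sum d_j\le\delta$, where $d_j$ is the length of $A_j$ minus the length of its chord. Every subarc of $A_j$ is then at most $d_j$ longer than its own chord.

Straighten $A$ by a homeomorphism. Let $B_j$ be the preimage of the rectangle of half-height $h$ centred on the image of $A_j$. Extend the first and last rectangles by $h$ beyond the ends of the segment.

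For large $n$, an arc of $\zeta_n$ crosses $B_2\cup\dots\cup B_{N-1}$ from end to end without touching its top or bottom. This arc splits each of these boxes into an upper and a lower *cell*. We also call $B_1$ and $B_N$ cells. The path $\gamma$ cannot pass directly between upper and lower cells.

Modify $\gamma$ as follows. Whenever it enters a cell of $B_j$, skip to its last exit from that cell. Replace the skipped part by a path following $A_j$ on the corresponding side, going round the end of $A$ if necessary when $j=1$ or $N$. Each cell is used at most once. The total extra length is therefore at most $2\sum d_j+4\delta+o(1)$ as $h\to0$, and the new path avoids $A$.

We can make the new path end at $\zeta(\min(s,S-\delta))$, at a further cost of $\delta+o(1)$. For $s>S-\delta$, do this by first extending $\gamma$ back alongside $\zeta_n$. The first point of $Z$ on the new path then has parameter at least $s-\delta-o(1)$. By (2),
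$$s-\delta\le\bar\sigma\bigl(\operatorname{length}(\gamma)+7\delta\bigr)+o(1).$$
Choosing $\delta$ small, then $h$ small, then $n$ large proves the claim, and with it Theorem A. ∎

## 5. Proof of Theorem B

It suffices to take $\sigma=1+\pi/4$. By translation and scaling, we may assume that $R_0$ contains the unit disc. We now write $B_r$ for the disc of radius $r$ about 0.

### Polygonal strategies

**Proposition 5.** *For $0\le t\le T$, let $Z_t$ be an increasing family of finite unions of segments that changes at finitely many times. Suppose that $\mathcal H^1(Z_t)\le\sigma t+1/4$. Then the set burned by time $T$, starting from $B_{1/2}$, lies in no disc of radius less than $(1+T)/2$.*

*Proof.* The closure of the set burned by time $t$ is connected, and it is bounded by finitely many segments and circular arcs. Let $\Omega_t$ be the unbounded component of its complement. Define $\rho,F,W,L$ and $m$ by
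$$\pi\rho(t)^2=\operatorname{area}(\mathbb R^2\setminus\Omega_t),\qquad F(t)=\mathcal H^1(\partial\Omega_t\setminus Z_t),\qquad W(t)=\mathcal H^1(\partial\Omega_t\cap Z_t),$$
$$L(t)=\mathcal H^1\Bigl(\bigcup_{s\le t}(\partial\Omega_s\cap Z_s)\Bigr)\le\sigma t+\tfrac14,\qquad m=2L-W .$$

*Area.* The free front advances at unit normal speed, so $2\pi\rho\,\rho'\ge F$ almost everywhere. The isoperimetric inequality gives $F+W\ge2\pi\rho$. Hence the nondecreasing function $\rho$ satisfies
$$\rho'\ge1-\frac{W}{2\pi\rho}.\tag{7}$$

*Wall sides.* Each piece of wall has two sides. Among the walls counted by $L$, the quantity $m$ is the total length of the sides that no longer face $\Omega_t$. The sets $\Omega_t$ decrease, so a point that leaves their closure never returns. Therefore, as measures,
$$dW\le dL\le dm.\tag{8}$$

If $W>0$ and $F>0$, the closed curve $\partial\Omega_t$ has at least two junctions between free front and wall. At each junction the fire advances, at speed at least 1, along a wall side that faces $\Omega_t$. Thus
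$$m'\ge2\quad\text{almost everywhere on }\{W>0,\ F>0\}.\tag{9}$$

*The potential.* Put
$$\Psi=\pi\rho+m-2\sigma t+\tfrac12(\rho-W)_+ .$$
By (8), the function $\Psi+2\sigma t$ is nondecreasing. In particular, the singular part of $d\Psi$ is nonnegative.

We claim that $\Psi'\ge0$ almost everywhere on $\{W\le\pi\rho\}$. On this set $F>0$. Recall that $2\sigma=2+\pi/2$, and use (7)–(9) in three cases.

- On $\{W=0\}$ we have $W'=0$ almost everywhere, so $\Psi'\ge\pi+\frac12-2\sigma>0$.
- On $\{0<W<\rho\}$ we have $\Psi'\ge(\pi+\frac12)(1-\frac1{2\pi})+\frac12m'-2\sigma>4-2\sigma>0$.
- On $\{\rho\le W\le\pi\rho\}$ we have $\Psi'\ge\frac\pi2+2-2\sigma=0$.

Next, $m-2\sigma t\le\frac12-W$. So $\Psi>1$ implies $\pi\rho-W+\frac12(\rho-W)_+>0$, and hence $W<\pi\rho$.

Since $\Psi(0)\ge\pi/2>1$ and $\Psi$ has no downward jumps, it follows that $\Psi$ is nondecreasing on $[0,T]$. Thus $W<\pi\rho$ throughout. By (7), $\rho'\ge1/2$, and so $\rho(T)\ge(1+T)/2$. ∎

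### Rectifiable strategies

Suppose that a strategy $Z_t$ keeps all fire paths in $B_R$. We build a polygonal strategy that contradicts Proposition 5.

Put $T=2R+4$ and $\delta=1/100$. Fix an integer $K\ge8T/\delta$, and then a small $\eta>0$. Write $Z^k=Z_{k\delta}$ for the integers $0\le k\le T/\delta+4$.

Up to an arbitrarily small length, the disjoint rectifiable sets $Z^k\setminus Z^{k-1}$ consist of finitely many disjoint compact subsets of $C^1$ curves. Covering these subsets by arcs gives finitely many disjoint compact $C^1$ arcs, each with a label $k$, with the following property. If $\Gamma^k$ is the union of the arcs with label at most $k$, and $N=\bigcup_k(Z^k\setminus\Gamma^k)$, then
$$\mathcal H^1(\Gamma^k)\le\mathcal H^1(Z^k)+\eta,\qquad\mathcal H^1(N)<\eta .$$

For small $h$, replace each arc by an inscribed polygon within distance $h/10$ of it.

In a translate of the lattice $h\mathbb Z^2$, call a point *bad* if it is joined to another lattice point by a segment of length at most $2Kh$ that meets $N$. For any vector $v$, the set $N+[0,v]$ has area at most $|v|\eta$. Averaging over translates, we find one with at most $CK^3\eta/h$ bad points, where $C$ is an absolute constant.

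Draw a square of side $20Kh$ centred at each bad point and at each endpoint of an arc. If $\eta$, and then $h$, is small enough, the total perimeter of these squares is less than $1/10$.

At time $t$, let the polygonal strategy consist of the boundaries of all the squares and of the polygons with label at most $t/\delta+4$. Its length is at most
$$\sigma(t+4\delta)+\eta+\tfrac1{10}\le\sigma t+\tfrac14 .$$
By Proposition 5, it admits a fire path that starts in $B_{1/2}$ and leaves $B_{R+1}$ by time $T$. This path cannot cross the boundary of a square, so it stays outside all of them.

Sample the path at the times $jKh$, and replace each sample by a lattice point within distance $4h$. If the sample is within $5Kh$ of one of the polygons, choose the lattice point on the same side of that polygon and at distance at least $h$ from it. Join consecutive lattice points by segments, traversing each segment in time $(K+8)h$. The new path is 1-Lipschitz, starts in $B_1$, and leaves $B_R$.

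Its segments miss $N$, because their endpoints are not bad. Consider the segment that starts from the sample taken at time $t$. It also misses every arc whose polygon is present at time $t$. Indeed, at scale $Kh$ such an arc is straight up to $o(h)$. Its endpoints are shielded by squares, and the two lattice points lie on the same side of it, with clearance at least $0.9h$.

That segment is completed by time $(1+8/K)(t+Kh)\le t+2\delta$. Moreover,
$$Z_{t+2\delta}\subset N\cup\Gamma^k\qquad\text{for }k=\lfloor t/\delta\rfloor+3 .$$
So the new path is a fire path for the original strategy. It leaves $B_R$, a contradiction. This proves Theorem B. ∎
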